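\documentclass[journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TD}{\mathrm{TD}}

\begin{document}

\title{Ternary constant-weight codes in $\ell_1$-metric from Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ma and Zhang found the maximum size of a ternary code of constant $\ell_1$-weight $w$ and distance $2w-2$ for all large lengths $n\equiv 1,w,-w+2,-2w+3\pmod{w(w-1)}$, and found it to within one for all large $n\equiv1\pmod{w-1}$. The known proofs depend on a decomposition theorem for arbitrary dense graphs. We prove the same theorem without that machinery, by deleting points from Steiner systems, transversal designs and affine spaces and gluing the pieces together.
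\end{abstract}

\begin{IEEEkeywords}
Constant-weight code, $\ell_1$-metric, Steiner system, transversal design.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{C}{onstant-weight} codes (CWCs) in the $\ell_1$-metric arise in the correction of tandem duplications in DNA storage \cite{JFSB}. Let $A_3(n,d,w)$ be the largest size of a ternary code of length $n$, constant $\ell_1$-weight $w$ and minimum $\ell_1$-distance at least $d$. Chen, Ma and Zhang \cite{CMZ} studied this function and proved that
\[
A_3(n,2w-2,w)\le B(n)+n,\qquad\text{where }\ B(n)=\left\lfloor\frac{n\bigl(n-1-(w-1)(w-2)\bigr)}{w(w-1)}\right\rfloor .
\]
Their main theorem for general weight \cite[Theorem VI.2]{CMZ} states that, for fixed $w\ge3$ and large $n\equiv1\pmod{w-1}$, this bound is missed by at most one, and that it is attained when $n\equiv 1,w,-w+2,-2w+3\pmod{w(w-1)}$. Wei, Chen and Zhang \cite{WCZ} later showed that the bound is attained for all large $n$.

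Both papers first build the codewords containing the symbol $2$, using modular Golomb rulers. All the other codewords must then decompose a prescribed dense graph into cliques, and they are supplied by a theorem of Alon, Caro and Yuster \cite{ACY}. This is where the difficulty lies. That theorem rests on Gustavsson's decomposition theorem for graphs of large minimum degree \cite{Gus}, whose later proofs use randomized algebraic constructions \cite{Kee} or iterative absorption \cite{BKLO}.

We prove the whole of \cite[Theorem VI.2]{CMZ} without decomposing any prescribed graph. From design theory we need only the classical existence theorems for Steiner systems \cite{Wil3} and transversal designs \cite{CES}. The former is just the complete-graph case of the theorem used in \cite{CMZ}. The proof has two ideas.
\begin{enumerate}
\item The codewords containing a $2$ need not be chosen in advance. Delete $w-1$ points of one block of a Steiner system with block size $w$. The shortened blocks have distinct representatives, and we write the symbol $2$ there. This alone settles $n\equiv1,-w+2\pmod{w(w-1)}$.
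\item Codes of this kind fall short of the counting bound by $2/w$ for each position that never holds a $2$. An affine space with a few points deleted gives a code in every residue class of lengths, and a product construction brings the number of such positions below $w$.
\end{enumerate}

The upper bound and its proof come from \cite{CMZ}. Codes with the same pattern of supports as ours occur in \cite{CMZ} and \cite[Section III-A]{WCZ}, where they are obtained from \cite{ACY}. Deleting points, weighting and filling in groups are standard operations: Lemma~\ref{weight} is an instance of Wilson's fundamental construction \cite{WilC}, and Lemma~\ref{extend} follows the pattern of his periodicity arguments \cite{Wil2}. The closest work in spirit is that of Chee, Colbourn, Ling and Wilson \cite{CCLW}, who construct ordinary packings within an additive constant of the counting bound. We do not revisit the separate results of \cite{CMZ} for $w\le4$, or the further lengths covered in \cite{WCZ}.

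Section~\ref{pre} translates the problem into one about designs. Sections~\ref{direct} and~\ref{recursive} contain the direct and the recursive constructions. The theorem is deduced in Section~\ref{main}, and Section~\ref{conclusion} concludes.

\section{Preliminaries}\label{pre}

Throughout, $w\ge3$ is fixed and $k=w-1$. We write $[k]=\{1,\dots,k\}$.

\subsection{CWCs with $\ell_1$-metric}

An $(n,d,w)_3$ \emph{code} is a set of vectors in $\{0,1,2\}^n$, each with coordinate sum $w$, such that $\sum_i|u_i-v_i|\ge d$ for distinct codewords $\mathbf u,\mathbf v$. Since $\sum_i|u_i-v_i|=2w-2\sum_i\min\{u_i,v_i\}$, the distance is at least $2w-2$ exactly when
\begin{itemize}
\item[(C1)] the supports of two codewords share at most one position, and
\item[(C2)] in each position at most one codeword has the symbol $2$.
\end{itemize}
Put
\[
F(n)=\frac{\binom n2+kn}{\binom w2},\qquad\text{so that }\ \lfloor F(n)\rfloor=B(n)+n .
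\]

\begin{lemma}[\cite{CMZ}]\label{upper}
$A_3(n,2w-2,w)\le\lfloor F(n)\rfloor$.
\end{lemma}

\begin{proof}
Charge each codeword $1$ for every pair of positions in its support and $k$ for every symbol $2$. By (C1) and (C2) the total charge is at most $\binom n2+kn$. A codeword with $j$ symbols $2$ is charged $\binom{w-j}2+kj=\binom w2+\binom j2\ge\binom w2$.
\end{proof}

\subsection{Designs}

A \emph{pairwise balanced design} (PBD) is a finite set of points with a family of subsets, called blocks, such that every two points lie in exactly one block. Its \emph{order} is the number of points. A \emph{Steiner system} $S(2,h,v)$ is a PBD of order $v$ whose blocks all have size $h$.

A \emph{group divisible design} (GDD) $(X,\G,\B)$ consists of a partition $\G$ of $X$ into groups and a family $\B$ of blocks, such that two points in different groups lie in exactly one block and two points in the same group lie in none. A \emph{transversal design} $\TD(h,m)$ is a GDD with $h$ groups of size $m$ and all blocks of size $h$. We quote two results.

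\begin{theorem}[Wilson \cite{Wil3}]\label{wilson}
For fixed $h\ge2$, an $S(2,h,v)$ exists for all sufficiently large $v$ such that $h-1$ divides $v-1$ and $h(h-1)$ divides $v(v-1)$.
\end{theorem}

\begin{theorem}[Chowla, Erd\H{o}s and Straus \cite{CES}]\label{ces}
For fixed $h\ge2$, a $\TD(h,m)$ exists for all sufficiently large $m$.
\end{theorem}

\subsection{From designs to codes}

An \emph{$(n,s)$-design} is a PBD of order $n$ with blocks of size $w$ (\emph{long}) and size $k$ (\emph{short}), in which $s$ points lie in no short block and every other point lies in exactly $k$ short blocks. We call the former points \emph{free} and the latter \emph{active}. Thus an $S(2,w,n)$ is an $(n,n)$-design.

Suppose that every block of a PBD is replaced by such a design on the points of that block, and that each point is active in at most one of these designs. The result is again such a design, and a point is active in it exactly when it is active in one of the pieces.

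\begin{lemma}\label{code}
If an $(n,s)$-design exists, then there is an $(n,2w-2,w)_3$ code of size $F(n)-2s/w$.
\end{lemma}

\begin{proof}
The incidence graph of short blocks and active points is bipartite and $k$-regular, so by Hall's theorem it has a perfect matching. In particular there are $n-s$ short blocks. Take the characteristic vectors of all blocks, and in each short block change the entry at its matched point to $2$. These vectors have weight $w$ and satisfy (C1) and (C2). Each is charged exactly $\binom w2$ in the proof of Lemma~\ref{upper}, and the total charge is $\binom n2+k(n-s)$. Hence their number is $F(n)-ks/\binom w2=F(n)-2s/w$.
\end{proof}

So we need designs with $s<w$ to come within one of the upper bound, and designs with $s\le1$ suffice to attain it.

\section{Direct Constructions}\label{direct}

\begin{lemma}\label{delete}
\begin{itemize}
\item[(i)] If an $S(2,w,n+k)$ exists and $n\ge1$, then an $(n,1)$-design exists.
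\item[(ii)] If a $\TD(w,g+1)$ and an $S(2,w,g)$ exist, then a $(wg,0)$-design exists.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Discard a block $T\cup\{\infty\}$, where $|T|=k$, and delete the points of $T$. Every other block loses at most one point. The point $\infty$ lies in no shortened block. Any other remaining point is joined to the points of $T$ by $k$ distinct blocks, so it lies in exactly $k$ shortened blocks.

(ii) Discard a block $A$ of the transversal design and delete all its points. Every other block loses at most one point. A remaining point is joined by $k$ distinct blocks to the $k$ points of $A$ outside its own group, so it lies in exactly $k$ shortened blocks. Now put an $S(2,w,g)$ on each group.
\end{proof}

The order $kx+1$ satisfies the conditions of Theorem~\ref{wilson} for block size $w$ whenever $x\equiv0,1\pmod w$. By Theorems~\ref{wilson} and~\ref{ces} and Lemma~\ref{delete}, we may therefore fix a constant $c\ge2$, depending only on $w$, such that the following designs exist:
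\begin{itemize}
\item[(D1)] an $S(2,w,kx+1)$ for all $x\ge c$ with $x\equiv0,1\pmod w$;
\item[(D2)] a $(kx+1,1)$-design for all $x\ge c$ with $x\equiv-1,0\pmod w$;
\item[(D3)] a $(wg,0)$-design and an $S(2,w,wg)$ for all $g\ge c$ with $g\equiv1\pmod{kw}$.
\end{itemize}

\begin{example}
The translates of $\{0,1,3,9\}$ modulo $13$ form an $S(2,4,13)$. Deleting the points $1,3,9$ gives an optimal $(10,6,4)_3$ code. Its supports are listed below, with the position of the symbol $2$ underlined.
\[
\begin{array}{llllll}
\{0,4,5,7\}&\{0,6,10,11\}&\{0,2,8,12\}&\{\underline2,4,10\}&\{2,\underline5,11\}&\{\underline4,6,12\}\\
\{5,\underline6,8\}&\{2,6,\underline7\}&\{7,\underline8,10\}&\{4,8,\underline{11}\}&\{5,\underline{10},12\}&\{7,11,\underline{12}\}
\end{array}
\]
\end{example}

\section{Recursive Constructions}\label{recursive}

\subsection{Weighting a GDD}

\begin{lemma}\label{weight}
Let $(X,\G,\B)$ be a GDD whose block sizes are at least $c$ and congruent to $0$ or $1$ modulo $w$. Suppose that a $(k|G|+1,s_G)$-design exists for each $G\in\G$, and that $s_G=0$ for at most one group. Then a $(k|X|+1,s)$-design exists with $s=1+\sum_{G\in\G}(s_G-1)$.
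\end{lemma}

\begin{proof}
For $Y\subseteq X$ write $Y^*=(Y\times[k])\cup\{\infty\}$. For each block $A\in\B$, use (D1) to put a Steiner system on $A^*$. Label it so that its blocks through $\infty$ are the sets $\{p\}^*$ with $p\in A$, and discard those blocks. The remaining blocks, together with the sets $G^*$ for $G\in\G$, form a PBD on $X^*$. Replace each $G^*$ by the given design, with $\infty$ free whenever $s_G\ge1$. Each point is active in at most one piece, so we get a design with $\sum_G(k|G|+1-s_G)$ active points, as required.
\end{proof}

We apply this lemma twice. The first application shows that one design suffices for a whole residue class.

\begin{lemma}\label{extend}
If an $(n,s)$-design exists with $n>1$ and $n\equiv1\pmod k$, then an $(n',s)$-design exists for all sufficiently large $n'\equiv n\pmod{kw}$.
\end{lemma}

\begin{proof}
Let $\X$ be the set of $x\ge1$ for which a $(kx+1,s)$-design exists. Let $x\in\X$ and let $r\ge c$ be a multiple of $w$. Then
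\begin{equation}\label{step}
x+rm\in\X\quad\text{for all sufficiently large }m\equiv-1,0\pmod w .
\end{equation}
Indeed, delete all but $x$ points from one group of a $\TD(r+1,m)$. The blocks now have size $r$ or $r+1$. Apply Lemma~\ref{weight}, using the $(kx+1,s)$-design for this group and (D2) for the others.

Now let $x=(n-1)/k$, and fix a multiple $r_0\ge c$ of $w$. Given $a\equiv x\pmod w$, use \eqref{step} with $r\equiv x-a$ and $m\equiv-1\pmod{r_0w}$ to find $x'\in\X$ with $x'\equiv a\pmod{r_0w}$. Then \eqref{step}, applied to $x'$ and $r_0$ with $m\equiv0\pmod w$, puts every large integer congruent to $a$ modulo $r_0w$ in $\X$. There are finitely many such classes, so $\X$ contains every large integer congruent to $x$ modulo $w$.
\end{proof}

The second application gives a design in every residue class, although with many free points.

\begin{lemma}\label{affine}
For every integer $y\ge0$ there is an $(n,s)$-design with $n>1$, $s\ge1$ and
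\[
n\equiv1\pmod k,\qquad n\equiv y\pmod w,\qquad s\equiv y-\tbinom y2\pmod w .
\]
\end{lemma}

\begin{proof}
Take a prime power $q\ge c+2$ with $q\equiv1\pmod w$, and an integer $d>y$. Delete the unit vectors $e_1,\dots,e_y$ from the affine space $\mathbb F_q^d$. The other $q-2$ points on the line through $e_i$ and $e_j$ all have support $\{i,j\}$. So these lines leave $\binom y2$ pairwise disjoint sets of size $q-2$. Take these sets as groups, and let each further point form a group by itself. With the remaining lines as blocks, we have a GDD with block sizes $q$ and $q-1$.

Apply Lemma~\ref{weight}, using (D2) for the groups of size $q-2$ and a single long block for the groups of size one. Every $s_G$ is positive, so $s\ge1$. The design has order $n=k(q^d-y)+1\equiv y\pmod w$, and it has $k(q-2)\binom y2\equiv\binom y2\pmod w$ active points.
\end{proof}

\subsection{Changing the number of free points}

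The next lemma takes many copies of a design and activates almost all their free points, using small designs that run across the copies.

\begin{lemma}\label{reduce}
Suppose that an $(n,s)$-design exists with $n>1$, $n\equiv1\pmod k$ and $s\ge1$. Then for every $t\ge0$ with $t\equiv s\pmod w$ there is an $(n',t)$-design with $n'>1$ and $n'\equiv n\pmod{kw}$.
\end{lemma}

\begin{proof}
Fix $g\ge c$ with $g\equiv1\pmod{kw}$, and put $M_1=wg$ and $M_2=w(g+kw)$. Then $\gcd(M_1,M_2)=w$. Choose a large integer $m$ with $m\equiv1\pmod{M_i(M_i-1)}$ for $i=1,2$; in particular $m\equiv1\pmod{kw}$. Then $sm-t$ is a large multiple of $w$, so it is a sum of terms each equal to $M_1$ or $M_2$.

By Theorem~\ref{wilson} there is an $S(2,M_i,m)$. Using (D3), replace one of its blocks by an $(M_i,0)$-design and all the others by copies of an $S(2,w,M_i)$. This gives a design $D_i$ of order $m$ with exactly $M_i$ active points.

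By Lemma~\ref{extend} we may enlarge $n$, keeping $s$ and the class of $n$ modulo $kw$, until $n\ge sm$ and a $\TD(m+1,n)$ exists. Deleting one group leaves a $\TD(m,n)$ with $n$ pairwise disjoint blocks, namely those that contained a fixed deleted point. Label its groups by the residues modulo $m$.

Cut the sequence $1,2,\dots,sm-t$ into intervals $I_1,\dots,I_l$, each of length $M_1$ or $M_2$ (the wrap-around rule of scheduling \cite{McN}). Since $l\le sm\le n$, we can choose pairwise disjoint blocks $A_1,\dots,A_l$. Let $U_j$ consist of the points of $A_j$ whose group labels are residues of members of $I_j$. As $|I_j|\le m$, we have $|U_j|=|I_j|$. Hence $U=U_1\cup\dots\cup U_l$ has $sm-t$ points. It has at most $s$ points in each group, because each residue occurs at most $s$ times in the sequence.

The groups and blocks of the $\TD(m,n)$ together form a PBD. Put
\begin{itemize}
\item on each group, a copy of the $(n,s)$-design in which the points of $U$ are free;
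\item on each block $A_j$, a copy of $D_1$ or $D_2$ whose set of active points is $U_j$;
\item on every other block, an $S(2,w,m)$, which exists by (D1).
\end{itemize}
Each point is active in at most one piece. The result is a design of order $mn\equiv n\pmod{kw}$ with $sm-|U|=t$ free points.
\end{proof}

\section{Ternary CWCs of Distance $2w-2$}\label{main}

\begin{theorem}\label{thm}
Fix $w\ge3$. For all sufficiently large $n\equiv1\pmod{w-1}$,
\[
A_3(n,2w-2,w)\ge B(n)+n-1 .
\]
If moreover $n\equiv1,\,w,\,-w+2$ or $-2w+3\pmod{w(w-1)}$, then $A_3(n,2w-2,w)=B(n)+n$.
\end{theorem}

\begin{proof}
Let $0\le y\le w$, and let $t$ be the least non-negative residue of $y-\binom y2$ modulo $w$. Lemmas~\ref{affine}, \ref{reduce} and~\ref{extend}, in that order, give an $(n,t)$-design for all large $n$ with $n\equiv1\pmod k$ and $n\equiv y\pmod w$. By Lemma~\ref{code} there is a code of size $F(n)-2t/w$. This integer exceeds $F(n)-2$, so it is at least $\lfloor F(n)\rfloor-1=B(n)+n-1$. Letting $y$ vary proves the first assertion.

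The classes $n\equiv w,\,1,\,-w+2,\,-2w+3$ correspond to $y=0,1,2,3$, for which $t=0,1,1,0$. In these cases the size exceeds $F(n)-1$, so by Lemma~\ref{upper} it equals $\lfloor F(n)\rfloor=B(n)+n$ and the code is optimal.
\end{proof}

\begin{remark}
The proof works for any $y\ge0$ and gives an optimal code whenever $t<w/2$. If $w$ is even, replacing $y$ by $y+w$ changes $t$ by $w/2$ modulo $w$, so one of the two choices has $t<w/2$. Thus for even $w$ the same argument gives $A_3(n,2w-2,w)=B(n)+n$ for all large $n\equiv1\pmod{w-1}$, a case of the theorem in \cite{WCZ}.
\end{remark}

\section{Conclusion}\label{conclusion}

The theorem of Chen, Ma and Zhang for general weight needs no decomposition theory for dense graphs. Two of its four exact classes come from deleting points of a single block of a Steiner system, and the rest follows from an affine space and two gluing constructions. It would be interesting to reach the remaining lengths of \cite{WCZ} in the same way. When $n\not\equiv1\pmod{w-1}$, the number of short blocks through a point is no longer a multiple of $w-1$, so other starting designs would be required.

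\begin{thebibliography}{99}

\bibitem{JFSB}
S. Jain, F. Farnoud, M. Schwartz, and J. Bruck, ``Duplication-correcting codes for data storage in the DNA of living organisms,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~4996--5010, 2017.

\bibitem{CMZ}
T. Chen, Y. Ma, and X. Zhang, ``Optimal codes with small constant weight in $\ell_1$-metric,'' arXiv:2003.00483, 2020.

\bibitem{WCZ}
X. Wei, T. Chen, and X. Zhang, ``Optimal ternary codes with weight $w$ and distance $2w-2$ in $\ell_1$-metric,'' arXiv:2011.04932, 2020.

\bibitem{ACY}
N. Alon, Y. Caro, and R. Yuster, ``Packing and covering dense graphs,'' \emph{J. Combin. Des.}, vol.~6, pp.~451--472, 1998.

\bibitem{Gus}
T. Gustavsson, ``Decompositions of large graphs and digraphs with high minimum degree,'' Ph.D. dissertation, University of Stockholm, 1991.

\bibitem{Kee}
P. Keevash, ``The existence of designs,'' arXiv:1401.3665, 2014.

\bibitem{BKLO}
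B. Barber, D. K\"uhn, A. Lo, and D. Osthus, ``Edge-decompositions of graphs with high minimum degree,'' \emph{Adv. Math.}, vol.~288, pp.~337--385, 2016.

\bibitem{Wil3}
R. M. Wilson, ``An existence theory for pairwise balanced designs III: Proof of the existence conjectures,'' \emph{J. Combin. Theory Ser. A}, vol.~18, pp.~71--79, 1975.

\bibitem{CES}
S. Chowla, P. Erd\H{o}s, and E. G. Straus, ``On the maximal number of pairwise orthogonal Latin squares of a given order,'' \emph{Canad. J. Math.}, vol.~12, pp.~204--208, 1960.

\bibitem{WilC}
R. M. Wilson, ``Constructions and uses of pairwise balanced designs,'' \emph{Math. Centre Tracts}, vol.~55, pp.~18--41, 1974.

\bibitem{Wil2}
R. M. Wilson, ``An existence theory for pairwise balanced designs II: The structure of PBD-closed sets and the existence conjectures,'' \emph{J. Combin. Theory Ser. A}, vol.~13, pp.~246--273, 1972.

\bibitem{CCLW}
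Y. M. Chee, C. J. Colbourn, A. C. H. Ling, and R. M. Wilson, ``Covering and packing for pairs,'' \emph{J. Combin. Theory Ser. A}, vol.~120, pp.~1440--1449, 2013.

\bibitem{McN}
R. McNaughton, ``Scheduling with deadlines and loss functions,'' \emph{Management Sci.}, vol.~6, pp.~1--12, 1959.

\end{thebibliography}

\end{document}
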